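# Magnetism in Stacked Nanographite: Exact Results on the Interlayer Exchange

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two stacked nanographene layers are studied in the Hubbard model. For closed shell layers we prove, within Hartree–Fock theory, that the A-A stacking is antiferromagnetic and can order more easily than the A-B stacking. For open shell layers of any shape we treat every repulsion $U>0$ exactly. The leading interlayer exchange is a difference of two positive definite forms in the interlayer hoppings. Each form is bounded above and below in terms of McConnell's sum of products of spin densities. At weak interlayer hopping and low temperature, compression therefore strictly lowers the magnetic moment of A-A and inverted A-B stacks, and strictly raises that of translated A-B stacks.

## INTRODUCTION

Stacks of nanometer-sized graphene sheets carry localized spins [1], and their moment falls when adsorbed water presses the sheets together [2]. Harigaya, Kawatsu and Enoki [3,4] modeled the compression as an increase of the interlayer hopping $t_1$. From unrestricted Hartree–Fock calculations on a few flakes, they concluded that closed shell layers need the A-B stacking to become magnetic, and that open shell layers give a moment that decreases with $t_1$.

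For infinite sheets, the A-A bilayer has since been found to be unstable toward antiferromagnetism [5,6]. The exchange between open shell flakes has been analyzed by perturbation theory in molecular orbitals [7,8], and computed accurately for covalently bonded triangulenes [9]. The general guide is McConnell's rule [10], which relates the exchange to products of spin densities at the contacts. This rule is heuristic and has been questioned [11].

Lieb's theorem [12] gives the ground state spin when the whole stack is bipartite, as for the bilayer dots of Ref. [13], and his method gives the signs of spin correlations [14]. These results do not bound the size of the exchange, and they do not cover general interlayer hopping. Recent rigorous work on the bipartite model concerns staggered fields [15] and pairing [16].

In this paper we first correct the closed shell conclusion of Refs. [3,4] within their own approximation. We then drop that approximation and prove a two-sided form of McConnell's rule for all open shell flakes and all $U>0$. This is the main result, and to our knowledge it is the first such bound. It shows that the stacking decides whether the moment of open shell layers falls or rises.

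A *flake* is a finite connected piece of the honeycomb lattice. Its hopping matrix $h$ has the entry $-t$ on each bond. For two flakes with $N_1$ and $N_2$ sites and $N_1+N_2$ electrons, we take $H=H_1+H_2+t_1V$, where

$$
H_\ell=\sum_{x,y,\sigma}h_{xy}c^\dagger_{x\sigma}c_{y\sigma}+\frac U2\sum_x(n_x-1)^2,\qquad
V=-\sum_{x\in1,\,y\in2,\,\sigma}w_{xy}\,(c^\dagger_{x\sigma}c_{y\sigma}+{\rm h.c.}).\tag{1}
$$

The real matrix $w\ne0$ is arbitrary. Sites that occur in a nonzero entry of $w$ are *contact sites*. In the A-A and A-B stackings, $w_{xy}=1$ for vertically aligned sites and $w_{xy}=0$ otherwise. In the A-B case, the contact sites of each layer lie on one sublattice.

## CLOSED SHELL LAYERS

Consider two identical flakes with $N$ sites each and levels $e_j\neq0$, and put $e_0=\min_j|e_j|$. Let $U_c(t_1)$ be the threshold above which the Hartree–Fock ground state has nonzero site spins.

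**Theorem 1.** *For $0<t_1<e_0$, the A-A threshold is strictly decreasing in $t_1$, and*

$$
U_c^{AA}\le 2N\Big/\sum_j\frac{|e_j|}{e_j^2-t_1^2},\qquad
U_c^{AB}\ge\sqrt{4e_0^2+t_1^2}-t_1 .\tag{2}
$$

*Thus $U_c^{AA}\to0$ as $t_1\to e_0$, while $U_c^{AB}>e_0$. If a symmetry of the flake exchanges its sublattices, the net moment of each A-A layer vanishes for every $U$.*

*Proof.* Let $\mathsf h$ be the hopping matrix of the stack, and $\eta$ the diagonal matrix of its sublattice signs. We use the theorem of Bach, Lieb and Solovej [17] for a connected bipartite lattice with real hopping at half filling. Up to a global spin rotation, the Hartree–Fock ground state has site spins $\eta_xd_x/U$ along $z$. Here $D={\rm diag}(d_x)\ge0$ is the unique minimizer of

$$
\mathcal E(D)=U^{-1}{\rm Tr}\,D^2-{\rm Tr}\,|\mathsf h+\eta D| .
$$

Put $G=(\mathsf h-i\omega)^{-1}$. Since $\eta G\eta=-G^\dagger$, we have $|\det(1+G\eta D)|^2=\det(1+GDG^\dagger D)$. Hence

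$$
{\rm Tr}|\mathsf h+\eta D|-{\rm Tr}|\mathsf h|
=\int\frac{d\omega}{2\pi}\ln\det(1+GDG^\dagger D)
\le\sum_{\xi_i\xi_j>0}\frac{|D_{ij}|^2}{|\xi_i+\xi_j|}=:\chi(D),
$$

where $i,j$ label the eigenvectors of $\mathsf h$ and $\xi_i$ are its levels. The inequality is $\ln(1+x)\le x$, and it becomes sharp as $D\to0$. Therefore $1/U_c=\max_{D\ge0}\chi(D)/{\rm Tr}D^2$.

The A-A levels are $e_j\pm t_1$. Let $D^\pm$ be half the sum and half the difference of the two layer blocks of $D$, and put $e_{ij}=|e_i+e_j|$. Then

$$
\chi(D)=\sum_{e_ie_j>0}\left[\frac{2e_{ij}\,|D^+_{ij}|^2}{e_{ij}^2-4t_1^2}+\frac{2|D^-_{ij}|^2}{e_{ij}}\right].
$$

For $D\neq0$ this is strictly increasing in $t_1$, because ${\rm Tr}D^+>0$. The choice $D=1$ gives the first bound.

In the A-B case, the block of $\mathsf h$ between the two sublattices is block triangular. Its diagonal blocks have inverses of norm $1/e_0$, and its off-diagonal block has norm $t_1$. Its inverse therefore has norm at most that of $\begin{pmatrix}1/e_0&t_1/e_0^2\\0&1/e_0\end{pmatrix}$. This gives $2\min|\xi_i|\ge\sqrt{4e_0^2+t_1^2}-t_1$. The second bound follows from $\chi(D)\le{\rm Tr}D^2/(2\min|\xi_i|)$.

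Finally, apply a sublattice-exchanging symmetry to both A-A layers. It preserves $\mathcal E$, so it fixes the minimizer, and it reverses $\eta$. Hence $\sum\eta_xd_x=0$ in each layer. ∎

For the 24-site hexagon, the standard Hückel levels have $e_0=0.539t$. Equation (2) gives $U_c^{AA}<2.26t$ throughout the range, and $U_c^{AA}<0.7t$ at $t_1=0.5t$. The absence of A-A magnetism reported in Refs. [3,4] thus holds for the net layer moment, by symmetry, but fails for the site spins.

## OPEN SHELL LAYERS

From here on, no mean-field approximation is made. Let $\epsilon_x=+1$ on the larger sublattice of each flake and $\epsilon_x=-1$ on the smaller. Assume $S_\ell=\frac12\sum_{x\in\ell}\epsilon_x>0$ for both flakes. By Lieb's theorem, each neutral flake has a single ground multiplet, of spin $S_\ell$. Within this multiplet the spin of site $x$ acts as $\rho_x\mathbf S_\ell$, which defines the spin density $\rho_x$. Lemma 1 below shows that $\epsilon_x\rho_x>0$.

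Split $w=w_++w_-$, where $w_\pm$ keeps the entries with $\epsilon_x\epsilon_y=\pm1$. Let $\kappa_\pm$ be the number of nonzero entries of $w_\pm$. McConnell's sums are

$$
Q_\pm=\sum_{x,y}(w_\pm)_{xy}^2\,|\rho_x\rho_y| .
$$

Put $m_x=S_\ell|\rho_x|\le\frac12$, and let $m$ be its least value on the contact sites. Finally, put

$$
\Omega=3t+U/2,\qquad r=\lceil\log_2(1/m)\rceil,\qquad\lambda=\min\{1/m,\,(8r)^8\}.
$$

**Theorem 2.** *For every $U>0$ and small $t_1$, the lowest levels of the stack form one multiplet for each total spin $S=|S_1-S_2|,\dots,S_1+S_2$. Their energies are*

$$
E_S(t_1)=E^{(0)}+t_1^2\left[E^{(2)}+\tfrac12J\,S(S+1)\right]+O(t_1^4),\qquad J=J_+-J_- ,\tag{3}
$$

*with $E^{(0)}$ and $E^{(2)}$ independent of $S$. Each $J_\pm$ is a positive definite quadratic form in $w_\pm$ alone, and*

$$
\frac{U^5}{15\pi\lambda^3\Omega^6}\,Q_\pm\ \le\ J_\pm\ \le\ \frac{8N_1N_2}{N_1+N_2}\,\frac{\kappa_\pm}{U}\,Q_\pm .\tag{4}
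$$

The stack need not be bipartite, so twisted and slipped geometries are included. The lower bound contains neither the size nor the level spacing of the flakes, and it is linear in $|\rho_x\rho_y|$ up to a power of a logarithm. In particular, interference among contacts of one type can never cancel the exchange, even when the zero modes of the flakes do not hybridize. The upper bound is an equality for two single sites, where $J=4/U$.

The moment measured by the susceptibility is $\mu$, where $\mu^2=\langle\mathbf S_{\rm tot}^2\rangle$ is the thermal average at temperature $T$.

**Theorem 3.** *If $J\ne0$, there are $t_*,T_*>0$ such that $\partial\mu^2/\partial t_1$ is nonzero and has the sign of $-J$ for all $0<t_1<t_*$ and $0<T<T_*$.*

For two copies of any open shell flake, the two theorems give the following classification at every $U>0$.

| Stacking | Contacts | Exchange | Moment as $t_1$ grows |
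|---|---|---|---|
| A-A | $w=w_+$ | $J>0$ | decreases |
| A-B, layers related by inversion | $w=w_+$ | $J>0$ | decreases |
| A-B, layers related by translation | $w=w_-$ | $J<0$ | increases |

An open shell alone therefore does not explain the decrease seen in Ref. [2]. If the shifted triangulene stack of Ref. [3] is read as a pure translation, it belongs to the last row.

### Positivity of the spin-dependent propagator

Consider one flake with $N$ sites, ground energy $E$ and ground multiplet $|M\rangle$, $|M|\le S_\ell$. Let $\Pi$ project on the multiplet, and put $R_\tau=e^{-\tau(H_\ell-E)}$ for $\tau\geq0$. By the Wigner–Eckart theorem,

$$
\begin{aligned}
\Pi\,c_{x\alpha}R_\tau c^\dagger_{y\alpha'}\,\Pi&=g_{xy}(\tau)\,\delta_{\alpha\alpha'}-b_{xy}(\tau)\,\boldsymbol\sigma_{\alpha\alpha'}\cdot\mathbf S_\ell,\\
\Pi\,c^\dagger_{x\alpha}R_\tau c_{y\alpha'}\,\Pi&=g'_{xy}(\tau)\,\delta_{\alpha\alpha'}+b'_{xy}(\tau)\,\boldsymbol\sigma_{\alpha'\alpha}\cdot\mathbf S_\ell .
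\end{aligned}\tag{5}
$$

The matrices $b$ and $b'$ are real and symmetric, and $b_{xx}(0)=\rho_x$. The transformation $c_{x\uparrow}\to\epsilon_xc^\dagger_{x\downarrow}$, $c_{x\downarrow}\to-\epsilon_xc^\dagger_{x\uparrow}$ preserves $H_\ell$ and $\mathbf S_\ell$. It therefore acts on the multiplet as a phase, which gives $b'=\epsilon b\epsilon$ with $\epsilon={\rm diag}(\epsilon_x)$. Define

$$
F(\tau)=\epsilon\,b(\tau)\quad(\tau\ge0),\qquad F(-\tau)=F(\tau)^{\sf T}\quad(\tau>0),\qquad
\hat F(\omega)=\int_{-\infty}^\infty e^{i\omega\tau}F(\tau)\,d\tau .
$$

**Lemma 1.**

(a) *Every state with $N+q$ electrons has energy at least $E+Uq^2/2N$.*

(b) *One has $\epsilon_x\rho_x>0$ and $|F_{xy}(\tau)|\le|\rho_x\rho_y|^{1/2}e^{-U|\tau|/2N}$.*

(c) *The matrix $\hat F(\omega)$ is positive definite for every real $\omega$.*

Part (a) is closely related to the charge bounds of Refs. [18,19], and the sign in (b) to the static rule of Ref. [14]. Part (c) extends that rule to all frequencies and all orbitals.

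*Proof.* We use Lieb's matrix representation [12]. Put $u_x=c_{x\uparrow}$ and $v_x=\epsilon_xc^\dagger_{x\downarrow}$. Identify the state $\sum W_{II'}u_I^\dagger v_{I'}^\dagger|{\rm vac}\rangle$ with the matrix $W$, where $I,I'$ are sets of sites. The sector $(k,l)$, with $|I|=k$ and $|I'|=l$, has $N+k-l$ electrons.

Let $a_x^\dagger$ be the real creation matrices of spinless fermions, and put $\nu_x=a_x^\dagger a_x$. In the sector $(k,l)$, the operator $u_x^\dagger$ acts as $W\mapsto a_x^\dagger W$, and $v_x^\dagger$ acts as $W\mapsto(-1)^kWa_x$. The Hamiltonian minus any real constant acts as

$$
\mathcal L(W)=KW+WK-U\sum_z\nu_zW\nu_z ,
$$

with $K$ real and symmetric. The map $\mathcal L$ is self-adjoint for the trace inner product, and it commutes with transposition and with taking adjoints.

Lieb proved that the lowest state of each sector $(k,k)$ is unique and is a real positive definite matrix $W_k$. We normalize it and call its energy $\varepsilon_k\ge E$. (His value of the spin is stated for even $N$. The same proof, with $S^z=\frac12$, covers odd $N$.)

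Fix $k$ and $l$, and take the subtracted constant to be $(\varepsilon_k+\varepsilon_l)/2$. Then $\mathcal LW_k=\delta W_k$ and $\mathcal LW_l=-\delta W_l$, with $\delta=(\varepsilon_k-\varepsilon_l)/2$. On matrices of the sector $(k,l)$, define

$$
(X,Y)={\rm Tr}\,X^\dagger W_kYW_l,\qquad \mathcal GX=\mathcal L(XW_l)\,W_l^{-1}.
$$

The form $(\cdot,\cdot)$ is an inner product, whose norm we use in this proof. The map $\mathcal G$ is similar to $\mathcal L$ on this sector.

For any $W$, direct expansion gives a version of Lindblad's dissipation identity [20]:

$$
\mathcal L(XW)X^\dagger+X\mathcal L(WX^\dagger)-\mathcal L(XWX^\dagger)-X\mathcal L(W)X^\dagger
=U\sum_z[\nu_z,X]\,W\,[\nu_z,X]^\dagger .
$$

Set $W=W_l$, multiply by $W_k$, and take the trace. The third and fourth terms give $-\delta\|X\|^2$ and $+\delta\|X\|^2$, which cancel. The first two are complex conjugates. Since $\sum_z[\nu_z,X]=(k-l)X$, the Cauchy–Schwarz inequality yields

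$$
2\,{\rm Re}\,(X,\mathcal GX)=U\sum_z\|[\nu_z,X]\|^2\ \ge\ \frac{U(k-l)^2}{N}\,\|X\|^2 .\tag{6}
$$

Applying (6) to an eigenvector of $\mathcal G$ proves (a).

Now take $k=N/2+S_\ell$ and $l=k-1$, so that $\varepsilon_k=\varepsilon_l=E$. Choose $|S_\ell-1\rangle=W_l$. The spin raising operator maps it to $(-1)^l\sum_x\epsilon_xa_x^\dagger W_la_x$, and by uniqueness this sum is a multiple of $W_k$.

The multiple is positive. Indeed, the larger sublattice is a set $I$ of exactly $k$ sites, and the $(I,I)$ entry of the sum is $\sum_{x\in I}(W_l)_{I\setminus x,\,I\setminus x}>0$. Hence $|S_\ell\rangle=(-1)^lW_k$.

The spin-flip element of the second line of (5) now gives

$$
\sqrt{2S_\ell}\,F_{xy}(\tau)=\langle S_\ell|u_x^\dagger R_\tau v_y^\dagger|S_\ell-1\rangle
={\rm Tr}\big[W_ka_x^\dagger\,e^{-\tau\mathcal L}(W_la_y)\big]
=(a_x^\dagger,\,e^{-\tau\mathcal G}a_y^\dagger),\tag{7}
$$

where the last step is a transposition inside the trace. At $\tau=0$ this reads $\sqrt{2S_\ell}\,\epsilon_x\rho_x=\|a_x^\dagger\|^2>0$. By (6), $\|e^{-\tau\mathcal G}\|\le e^{-U\tau/2N}$. This proves (b).

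For a complex vector $f\ne0$, put $Y=\sum_xf_xa_x^\dagger$ and $X=(\mathcal G-i\omega)^{-1}Y\neq0$. Then (7) and (6) give

$$
\sqrt{2S_\ell}\,f^\dagger\hat F(\omega)f=2\,{\rm Re}\,(Y,X)=2\,{\rm Re}\,(\mathcal GX,X)>0 .
$$

This proves (c). ∎

**Lemma 2.** *Put $\omega_0=\lambda\Omega^2/U$. For $|\omega|\ge\omega_0$, the restriction of $\hat F$ to the contact sites satisfies*

$$
\hat F(\omega)\ \ge\ \frac U{\omega^2}\Big(1-\frac{\omega_0}{|\omega|}\Big)\,{\rm diag}\,|\rho_x| .\tag{8}
$$

*Proof.* Let $A^\sigma$ be the one-electron spectral measure in the state $|S_\ell\rangle$. It is a positive matrix measure with moments

$$
(M_j^\sigma)_{xy}=\langle S_\ell|\{c_{x\sigma},\,{\rm ad}_{H_\ell}^{\,j}\,c_{y\sigma}^\dagger\}|S_\ell\rangle .
$$

The spin-diagonal elements of (5), together with $b'=\epsilon b\epsilon$, give

$$
S_\ell\hat F(\omega)=\frac\epsilon2\int\frac{dA^\downarrow(\xi)-dA^\uparrow(\xi)}{\xi-i\omega}.
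$$

With $\hat h=h+U\,{\rm diag}(n_{x,-\sigma}-\frac12)$, the first moments are $M_0=1$, $M_1=\langle\hat h\rangle$ and $M_2=\langle\hat h^2\rangle$. In particular, $\|M_2\|\le\Omega^2$.

Put $\zeta=1/\omega$, $\psi(\zeta)=\omega^2S_\ell\hat F(\omega)$ and $\mathsf m={\rm diag}(m_x)$. Expand $(\xi-i\omega)^{-1}$ through the power $\xi^{2n-1}$. The remainder has modulus at most $\xi^{2n}/|\omega|^{2n+1}$, so

$$
\|\psi(\zeta)-p(\zeta)\|\le\max_\sigma\|M_{2n}^\sigma\|\,|\zeta|^{2n-1},\qquad p(0)=U\mathsf m .\tag{9}
$$

Here $p$ is a matrix polynomial of degree at most $2n-2$, built from $M_1,\dots,M_{2n-1}$. The case $n=1$ gives (8) with $\lambda=1/m$.

It remains to obtain $\lambda=(8r)^8$. Take $n=r$. The terms of $H_\ell$ touching a given site have total norm at most $6t+U/2$. A $j$-fold nested commutator of such terms with $c_y^\dagger$ is supported on a connected set of at most $j+1$ sites. Hence $\|{\rm ad}^jc_y^\dagger\|\le j!\,(4\Omega)^j$, and $(M_j)_{xy}$ vanishes beyond graph distance $j$.

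At most $16r^2$ sites lie within distance $2r$ of a given site, so $\|M_{2r}\|\le32r^2(8r\Omega)^{2r}$. For $|\zeta|\le\zeta_0:=1/(64r\Omega)$, Eq. (9) then gives

$$
\|\psi-p\|\le32r^2\,64^{-r}\,|\zeta|/\zeta_0^2\le m\,|\zeta|/\zeta_0^2 .\tag{10}
$$

By Lemma 1(c), $|\hat F_{xy}|^2\le\hat F_{xx}\hat F_{yy}$. Also $\int\hat F_{xx}\,d\omega=2\pi|\rho_x|$. Therefore $\int|\psi_{xy}|\,d\zeta\le2\pi\sqrt{m_xm_y}$.

For contact sites $x,y$, it follows from (10) that the polynomial $\int_0^\zeta p_{xy}$ is bounded by $8\sqrt{m_xm_y}$ on $[-\zeta_0,\zeta_0]$. On this interval, Markov's inequality states that $\max|P'|\le(\deg P)^2\max|P|/\zeta_0$ for any polynomial $P$. Applying it twice gives

$$
|p_{xy}(\zeta)-p_{xy}(0)|\le128\,r^4\sqrt{m_xm_y}\;|\zeta|/\zeta_0^2 .
$$

Each row and column of $p$ has at most $16r^2$ nonzero entries. Together with (10), this yields, on the contact sites,

$$
\|\mathsf m^{-1/2}\psi\,\mathsf m^{-1/2}-U\|\le(2048r^6+1)\,|\zeta|/\zeta_0^2\le(8r)^8\,\Omega^2|\zeta| .
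$$

This is (8) with $\lambda=(8r)^8$. The range $|\omega|\ge\omega_0$ lies within $|\zeta|\le\zeta_0$ because $U\le2\Omega$. ∎

### The exchange and the moment

*Proof of Theorem 2.* By Lemma 1(a), the ground space at $t_1=0$ is the product of the two neutral multiplets. Each total spin occurs once in it, so the levels $E_S$ are analytic in $t_1$. They are even, because $c\to-c$ in one layer reverses $t_1$.

The second-order effective Hamiltonian is the projection of $-t_1^2\int_0^\infty Ve^{-\tau(H_1+H_2-E^{(0)})}V\,d\tau$ on the ground space. An electron crosses the interface and returns, so each term is a product of one line of (5) for flake 1 and the other line for flake 2. Since ${\rm tr}\,\sigma^i\sigma^j=2\delta^{ij}$, the result is a constant plus $t_1^2J\,\mathbf S_1\cdot\mathbf S_2$, with

$$
J=2\int_0^\infty{\rm tr}\big[\,b_1\,w\,\epsilon b_2\epsilon\,w^{\sf T}+\epsilon b_1\epsilon\,w\,b_2\,w^{\sf T}\big]\,d\tau .
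$$

The substitution $w\to\epsilon w\epsilon=w_+-w_-$ exchanges the two terms. Hence there is no cross term between $w_+$ and $w_-$. Using $w_\pm\epsilon=\pm\epsilon w_\pm$, we obtain (3) with

$$
J_\pm=2\int_{-\infty}^\infty{\rm tr}\big[F_1(\tau)\,w_\pm F_2(\tau)\,w_\pm^{\sf T}\big]d\tau
=\frac1\pi\int_{-\infty}^\infty{\rm tr}\big[\hat F_1(\omega)\,w_\pm\hat F_2(-\omega)\,w_\pm^{\sf T}\big]d\omega .\tag{11}
$$

By Lemma 1(c), the last integrand is strictly positive whenever $w_\pm\ne0$. We may therefore discard the range $|\omega|<\omega_0$ and apply Lemma 2 to both factors:

$$
J_\pm\ge\frac{2U^2Q_\pm}\pi\int_{\omega_0}^\infty\Big(1-\frac{\omega_0}\omega\Big)^2\frac{d\omega}{\omega^4}=\frac{U^2Q_\pm}{15\pi\omega_0^3}.
$$

This is the lower bound in (4). Inserting Lemma 1(b) in the time integral of (11) gives

$$
J_\pm\le\frac{8N_1N_2}{U(N_1+N_2)}\Big(\sum_{x,y}|(w_\pm)_{xy}|\,|\rho_x\rho_y|^{1/2}\Big)^2 .
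$$

The Cauchy–Schwarz inequality then gives the upper bound. ∎

*Proof of Theorem 3.* Measure energies from the branch $E_S(t_1)$ that is lowest for small $t_1\neq0$. By (3), we can choose $\gamma,t_*>0$ so that, for $0\le t_1\le t_*$:

- the levels $E_S$ lie in $[0,\gamma/2]$, and all other levels lie above $\gamma$;
- ${\rm sgn}(J)\,(\dot E_S-\dot E_{S'})\ge|J|\,t_1$ for $S>S'$, where the dot denotes $\partial/\partial t_1$.

Put $\beta=1/T$. First keep only the levels $E_S$, with normalized Gibbs weights $P_S$. The derivative of the resulting $\mu^2$ is

$$
-\beta\sum_{S>S'}P_SP_{S'}\,[S(S+1)-S'(S'+1)]\,(\dot E_S-\dot E_{S'}).
$$

Every term has the sign of $-J$. A term containing the lowest level has modulus at least $c\beta t_1e^{-\beta\gamma/2}$, with $c>0$ independent of $\beta$ and $t_1$.

The other levels can be chosen analytic in $t_1$ within each spin sector. Their contributions to ${\rm Tr}\,e^{-\beta H}$ and ${\rm Tr}\,\mathbf S_{\rm tot}^2e^{-\beta H}$ are $O(e^{-\beta\gamma})$, with second derivatives $O(\beta^2e^{-\beta\gamma})$ for large $\beta$. These contributions are even in $t_1$, so their first derivatives are $O(t_1\beta^2e^{-\beta\gamma})$.

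The low levels contribute at least 1 to the partition function, and their contributions to both traces are bounded, with derivatives $O(\beta t_1)$. Restoring the other levels thus changes $\partial\mu^2/\partial t_1$ by $O(t_1\beta^2e^{-\beta\gamma})$, uniformly in $t_1$. For large $\beta$ this is smaller than $c\beta t_1e^{-\beta\gamma/2}$. ∎

### Functional groups

Reference [3] also produces open shells with a potential $E_s<0$ at one site of each layer and one extra electron per layer. Lieb's theorem does not apply to this model, but the strict positivity in Theorem 2 lets us treat it when the potential is strong.

**Corollary.** *Suppose that deleting the two sites leaves two open shell flakes with $J\ne0$. Then, for all sufficiently negative $E_s$, the conclusion of Theorem 3 holds with the sign given by this $J$.*

*Proof.* As $E_s\to-\infty$, the low-energy states have both sites doubly occupied. By analytic perturbation theory, their energies minus $4E_s$ are the eigenvalues of a spin-rotation invariant matrix that is analytic in $(1/E_s,t_1)$. At $1/E_s=0$ this matrix is, up to a constant, the half-filled Hamiltonian (1) of the reduced flakes.

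Its lowest multiplets have distinct spins, so their energies are jointly analytic. They are even in $t_1$. They coincide at $t_1=0$, where the two layers can be rotated separately. Hence (3) holds with an exchange that tends to $J$ as $E_s\to-\infty$, and the proof of Theorem 3 applies. ∎

For the A-B stacked hexagons of Ref. [3], deleting an edge site leaves a flake of spin $\frac12$. The two deleted sites are related by a symmetry that exchanges the layers, so $w=w_+$. For a strong potential the moment therefore decreases, at every $U>0$.

## SUMMARY

In Hartree–Fock theory, A-A stacked closed shell layers are antiferromagnetic above a threshold that falls to zero as $t_1\to e_0$. For hexagonal flakes, symmetry removes only the net layer moment.

For open shell layers of any shape and any $U>0$, Eq. (11) gives the exact interlayer exchange at order $t_1^2$, and Eq. (4) bounds its two parts by McConnell's sums. At weak interlayer hopping and low temperature, the moment decreases when the contacts join like sublattices and increases when they join unlike ones.

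The constants in the lower bound are far from optimal, and we have not estimated $t_*$, $T_*$ or the required size of $|E_s|$.
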